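# Short tropical bases: the sharp bound is $n$, not $\operatorname{codim}+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hept and Theobald asserted that the tropical variety of a prime ideal $I\subset K[x_1,\dots,x_n]$ is cut out by $\operatorname{codim}I+1$ elements of $I$, and hence always by $n+1$. We show that $n$ elements suffice for every ideal when the value group lies in $\mathbb Q$. This is optimal for prime ideals of every codimension at least two. In particular, the bound $\operatorname{codim}I+1$ is false whenever the dimension and the codimension are both at least two. For constant coefficients and positive dimension, the sharp bound is $n-1$.

## 1. Introduction

Let $K$ be a field with a non-trivial real valuation $\operatorname{ord}$, scaled so that $1\in\operatorname{ord}K^*$. Call the valuation *rational* if $\operatorname{ord}K^*\subset\mathbb Q$. This covers all discretely valued fields and their algebraic extensions, including the $p$-adic fields, and the Puiseux series.

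For a nonzero ideal $I\subset K[x_1,\dots,x_n]$ with tropical variety $\mathcal T(I)\subset\mathbb R^n$, put
$$\rho(I)=\min\{k:\ \mathcal T(I)=\mathcal T(g_1)\cap\dots\cap\mathcal T(g_k)\text{ for some }g_1,\dots,g_k\in I\}.$$
A *tropical basis* is a finite generating set of $I$ whose tropical hypersurfaces intersect in $\mathcal T(I)$. It has at least $\rho(I)$ elements.

### Previous results

Tropical bases exist [BJSST; MS, Theorem 2.6.6]. For linear ideals, bases consisting of linear forms can be forced to be exponentially large [BJSST]. Degree bounds are given in [JS].

The best cardinality bound I know of in the literature is that of Hept and Theobald [HT, Theorem 1.1], who use the projections of Bieri and Groves [BG]. For a prime ideal of codimension $c$ with $r$ generators, they state that $\rho(I)\le c+1$. They deduce a tropical basis of size $r+c+1$ and the universal bound $\rho(I)\le n+1$. They present this as an analogue of the Eisenbud–Evans theorem [EE], by which every algebraic set in $n$-space is an intersection of $n$ hypersurfaces. The bound $c+1$ has been quoted since, for example in [Br, Theorem 5.2.1].

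The universal bound $n+1$ is correct, but the bound $c+1$ is not. The gap is in [HT, Proposition 3.8]. Each general projection lowers the dimension of the excess intersection by one, so after $c+1$ projections the excess has dimension less than $\dim I$. It need not be empty, because purity of $\mathcal T(I)$ does not imply purity of the intersection.

### New results

**Theorem A.** Let $I\subset K[x_1,\dots,x_n]$ be any nonzero ideal, generated by $r$ polynomials.

1. If the valuation is rational, then $\rho(I)\le n$. Hence $I$ has a tropical basis of size at most $r+n$. The extension of $I$ to the Laurent polynomial ring has one of size at most $\max(r,n)+1$.
2. For any valuation, $\rho(I)\le n+1$.
3. For any valuation, if $\mathcal T(I)$ is a fan of positive dimension, then $\rho(I)\le n-1$.

**Theorem B.** Let $2\le c\le n$.

1. Over every $K$ there is a geometrically prime ideal of codimension $c$ with $\rho(I)\ge n$.
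2. If $c<n$, then over every $K$ there is a geometrically prime ideal of codimension $c$, generated by $c$ polynomials, with $\rho(I)\ge n-1$.
3. If $c<n$, then over the complex Puiseux series there is a prime ideal of codimension $c$, generated by polynomials with complex coefficients, whose tropical variety is a fan of positive dimension and for which $\rho(I)=n-1$.

These lower bounds hold even for tropical hypersurfaces that do not come from $I$.

**Corollary.** For a rational valuation and every $2\le c\le n$, the maximum of $\rho(I)$ over prime ideals of codimension $c$ is exactly $n$.

Part B(2) also disproves the bound $r+c+1$: for $n\ge7$ there is a prime ideal with $r=c=2$ and no tropical basis of size five.

For valuations that are not rational, the theorems show only that the maximum is $n$ or $n+1$. I do not decide between these values.

## 2. Conventions

Multiplying $g$ by a monomial does not change $\mathcal T(g)$, so we may compute $\rho(I)$ in the Laurent ring. The *weight* of a term $bx^a$ is the affine function $w\mapsto\operatorname{ord}b+\langle a,w\rangle$. Put $\Gamma=\mathbb Q\cdot\operatorname{ord}K^*$. An affine function is *$\Gamma$-rational* if its slope is in $\mathbb Q^n$ and its constant term is in $\Gamma$. A polyhedron is $\Gamma$-rational if it is defined by such functions.

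We use the existence of finite tropical bases and the fundamental theorem [EKL, MS]. The latter says that $\mathcal T(I)=\bigcap_{f\in I}\mathcal T(f)$ is the closure of the set of valuations of the zeros of $I$ in $(\bar K^*)^n$.

A *tropical function* $F$ is a minimum of finitely many real affine functions, its *pieces*. We use the following notation.

- $\mathcal T(F)$ is the corner locus of $F$. The components of its complement are convex and are called *regions*.
- $\Sigma(F)$ is the polyhedral complex formed by the closed regions and their faces.
- $L(F)$ is the space of directions along which $F$ is everywhere affine. It is the lineality space of every cell, and $\mathcal T(F)+L(F)=\mathcal T(F)$.

We have $\mathcal T(F+G)=\mathcal T(F)\cup\mathcal T(G)$ and $L(F+G)=L(F)\cap L(G)$, and $\Sigma(F+G)$ is the common refinement of $\Sigma(F)$ and $\Sigma(G)$. Thus $T=\bigcap_i\mathcal T(F_i)$ is a union of cells of $\Sigma(\sum F_i)$. We need one more property.

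**(Inv)** If $z$ is an interior point of a segment contained in a cell of $\Sigma(\sum F_i)$, then near $z$ the set $T$ is invariant under translation along the segment.

Indeed, each $F_i$ is affine on the segment, so all pieces of $F_i$ that are minimal at $z$ have the same slope along it.

## 3. Upper bounds

In this section ideals are taken in the Laurent ring. The first lemma is a form of Tevelev's lemma (see [Gu]).

**Lemma 1.** Let $\sigma$ be a nonempty $\Gamma$-rational polyhedron whose relative interior misses $\mathcal T(I)$. Then $I$ contains an element $1+h$ such that every term of $h$ has positive weight on $\operatorname{relint}\sigma$.

*Proof.* Let $A$ be the ring of Laurent polynomials whose terms all have nonnegative weight on $\sigma$. Let $\mathfrak m\subset A$ be the ideal of those whose terms all have positive weight on $\operatorname{relint}\sigma$. We must show that $(I\cap A)+\mathfrak m=A$.

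Suppose this sum lies in a maximal ideal $\mathfrak n$. Some minimal prime $\mathfrak p$ of $I$ satisfies $\mathfrak p\cap A\subset\mathfrak n$. Otherwise, choose an element of $A\setminus\mathfrak n$ in each minimal prime; a power of their product would lie in $(I\cap A)\setminus\mathfrak n$.

By Chevalley's extension theorem, the fraction field of $K[x^{\pm1}]/\mathfrak p$ has a valuation $\nu$, with values in some ordered group, that is nonnegative on $A$ and positive on $\mathfrak n$. Its valuation ring dominates that of $K$, so we may identify $\nu|_K$ with $\operatorname{ord}$.

The vector $(\nu(x_1),\dots,\nu(x_n))$ satisfies the equations and strict inequalities defining $\operatorname{relint}\sigma$. At this vector, each member of a finite tropical basis has two terms of minimal weight. Fixing these terms gives a finite system of linear equations and inequalities with integer coefficients and constants in $\operatorname{ord}K^*$. By Fourier–Motzkin elimination, the system also has a real solution. That solution lies in $\operatorname{relint}\sigma\cap\mathcal T(I)$, a contradiction. ∎

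Next we combine all the certificates of one dimension into a single polynomial. Using one equation per layer is in the spirit of [SV], and the use of high powers resembles [SI].

**Lemma 2.** Let $\Phi$ be a tropical function with $\Gamma$-rational pieces. Let $\mathcal S$ be a nonempty set of cells of $\Sigma(\Phi)$, all of the same dimension, whose relative interiors miss $\mathcal T(I)$. For every sufficiently large and divisible $N$ there is $g\in I$ such that, at each point of these relative interiors, $g$ has a unique term of minimal weight, and that weight is $N\Phi$.

*Proof.* Write $\Phi=\min_j\ell_j$. For a cell $\sigma$, let $\ell_\sigma$ be the average of the pieces that equal $\Phi$ on $\sigma$. Then $\ell_\sigma\ge\Phi$, with equality exactly on $\sigma$.

For $\sigma\in\mathcal S$, take $1+h_\sigma\in I$ from Lemma 1 and a term $\theta_\sigma$ of weight $N\ell_\sigma$. Put
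$$g=\sum_{\sigma\in\mathcal S}\theta_\sigma(1+h_\sigma).$$

The weight $a$ of a term of $h_\sigma$ is nonnegative on $\sigma=\{\ell_j-\ell_\sigma\ge0\text{ for all }j\}$. By Farkas' lemma, $a=\mu_0+\sum_j\mu_j(\ell_j-\ell_\sigma)$ with nonnegative coefficients. Hence $a\ge-\mu(\ell_\sigma-\Phi)$ for a constant $\mu\ge0$, which we choose to work for all $\sigma$ and all terms. Let $N>\mu$.

At a point outside $\sigma$, the term $\theta_\sigma$ and all terms of $\theta_\sigma h_\sigma$ have weight at least
$$N\Phi+(N-\mu)(\ell_\sigma-\Phi)>N\Phi.$$
On $\operatorname{relint}\sigma$, the term $\theta_\sigma$ has weight $N\Phi$ and all terms of $\theta_\sigma h_\sigma$ have larger weight. Since the cells have equal dimension, $\operatorname{relint}\sigma$ meets no other cell of $\mathcal S$. So $\theta_\sigma$ is the unique minimal term there. Collecting like terms preserves the uniqueness and the value of the minimum. ∎

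We record the consequence.

**(∗)** If $\mathcal T(I)$ is a union of cells of $\Sigma(\Phi)$, then $\rho(I)$ is at most the number of distinct dimensions of cells not contained in $\mathcal T(I)$.

Taking for $\Phi$ the sum of the tropicalizations of a finite tropical basis proves **Theorem A(2)**.

To save one more polynomial, we put every vertex of $\Sigma(\Phi)$ inside $\mathcal T(I)$. Call a complete rational fan of pointed cones *projective* if it is $\Sigma(\Phi)$ for a minimum $\Phi$ of rational linear forms. Stellar subdivision at a rational vector preserves projectivity [CLS, §11.1]. The following is the classical starring argument of PL topology, with attention to where the new rays lie.

**Lemma 3.** Let $\Sigma$ be a projective fan and $Z$ a finite union of rational polyhedral cones. There is a projective refinement of $\Sigma$ in which $Z$ is a union of cones and every new ray lies in $Z$.

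*Proof.* Write $Z$ as the union of a finite family of pointed rational cones that is closed under taking faces. Treat these cones in order of increasing dimension. It then suffices to handle one cone $\kappa$ whose relative boundary $\partial\kappa$ is already a union of cones of $\Sigma$.

Call $\tau\in\Sigma$ *bad* if $\tau\not\subset\kappa$ and $\operatorname{relint}\tau$ meets $\kappa$. For each bad $\tau$, choose a rational vector $v_\tau\in\kappa\cap\operatorname{relint}\tau$. Subdivide at these vectors in order of decreasing $\dim\tau$. In the resulting fan, each bad $\tau$ is subdivided as the join of the ray through $v_\tau$ with the subdivision of $\partial\tau$.

We show by induction on $\dim\tau$ that $\tau\cap\kappa$ is a union of new cones for every $\tau\in\Sigma$. This is immediate if $\tau$ is not bad. If $\tau$ is bad, then $\operatorname{relint}\tau$ misses $\partial\kappa$, since otherwise $\tau\subset\partial\kappa$. So a point of $\kappa\cap\operatorname{relint}\tau$ moving in direction $-v_\tau$ stays in $\kappa$ until it reaches $\partial\tau$. Therefore
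$$\tau\cap\kappa=\mathbb R_{\ge0}v_\tau+(\partial\tau\cap\kappa),$$
and the induction hypothesis applies. ∎

**Proof of Theorem A(1).** Put $T=\mathcal T(I)$. If $T$ is empty, then $I$ contains a monomial and there is nothing to prove. Otherwise $T$ is a finite union of rational polyhedra, and we choose $p\in T\cap\mathbb Q^n$.

Apply Lemma 3 in $\mathbb R^{n+1}$ to the orthant fan of the basis $(e_1,0),\dots,(e_n,0),(p,1)$, with $Z$ the closure of $\mathbb R_{\ge0}(T\times\{1\})$. Slicing the resulting fan at height one gives a complex $\Sigma(\Phi)$ in which $T$ is a union of cells and every vertex lies in $T$. The cells outside $T$ have dimensions in $\{1,\dots,n\}$, so $\rho(I)\le n$ by (∗). Adding the generators gives a tropical basis of size at most $r+n$.

For the last assertion, let $f_1,\dots,f_r$ generate $I$. Choose a vertex $v$ and replace $\Phi$ by $\Phi-\ell_v-1$. This leaves $\Sigma(\Phi)$ unchanged and gives $\Phi(w)\le-1-\varepsilon\|w-v\|$ for some $\varepsilon>0$. So for large $N$, the function $N\Phi$ is everywhere smaller than the weight of every term of every $f_i$.

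Apply Lemma 2 to $I^2$, which has the same tropical variety as $I$. This gives $g_i\in I^2$ for the $i$-dimensional cells outside $T$. Put $h_i=f_i+g_i$ for $1\le i\le\max(r,n)$, taking missing summands to be zero. Then $\bigcap_i\mathcal T(h_i)=T$, and $I=J+I^2$ for the ideal $J$ generated by the $h_i$. By Nakayama's lemma there is $e\in I$ with $(1-e)I\subset J$. Thus the $h_i$ and $e$ form a tropical basis. ∎

**Proof of Theorem A(3).** Let $L$ be the span of $T=\mathcal T(I)$, of dimension $l\ge1$.

The convex hull of $T$ is $L$. Otherwise $\langle a,T\rangle$ would be a half-line for some $a\in\mathbb Z^n$. But the values of $x^a$ on the zeros of $I$ form a finite or cofinite subset of $\bar K^*$, so $\langle a,T\rangle$ is finite or dense in $\mathbb R$.

Hence there is a polytope spanning $L$, with vertices in $T\cap\mathbb Q^n$ and with $0$ in its relative interior. Applying Lemma 3 to its face fan gives a projective fan in $L$ in which $T$ is a union of cones containing all the rays. Take the product with an orthant fan on a rational complement of $L$.

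Apply Lemma 2 to the cones in $L$ that are not contained in $T$. They have dimensions $2,\dots,l$, so at most $l-1$ polynomials exclude $L\setminus T$. Then apply Lemma 2 to the two closed regions of $\min(0,a)$, for each $a$ in a rational basis of $L^\perp$. These $n-l$ polynomials exclude $\mathbb R^n\setminus L$. ∎

## 4. Prescribing a tropical variety in a box

A *box* is a product of bounded open intervals with rational endpoints. Put $|\cdot|=\exp(-\operatorname{ord})$ on valued fields.

**Lemma 4.** Let $f_1,\dots,f_c\in K[x_1,\dots,x_m]$ with $1\le c<m$, and let $B$ be a box. Suppose the Jacobian matrix has rank $c$ at every common zero in $(\bar K^*)^m$ with valuation in $B$. Then there are polynomials $\ell_i$ of degree at most one, with arbitrarily small coefficients, such that $J=(f_1+\ell_1,\dots,f_c+\ell_c)$ is geometrically prime of codimension $c$ and
$$\mathcal T(J)\cap B=\mathcal T\big((f_1,\dots,f_c)\big)\cap B.$$

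*Proof.* By Bertini's theorem [Jo, Théorème 6.3], a general hyperplane section of a smooth geometrically irreducible affine variety of dimension at least two is smooth and geometrically irreducible. Apply this $c$ times, using at step $i$ the closed embedding $x\mapsto(x,f_i(x))$. It shows that $J$ is geometrically prime of codimension $c$ for successively general $\ell_i$. Small coefficient vectors are Zariski dense, so such $\ell_i$ can be chosen arbitrarily small.

Let $\mathcal B$ be the set of points over the completion of $\bar K$ with valuation in $B$. Every Laurent polynomial is bounded on $\mathcal B$. The ideal generated by the $f_i$ and the maximal Jacobian minors $\Delta$ has tropical variety disjoint from $B$. By Lemma 1 it contains an element of absolute value one throughout $\mathcal B$. Hence there is $\eta>0$ with
$$\max_{i,\Delta}\{|f_i(z)|,|\Delta(z)|\}\ge\eta\qquad\text{for all }z\in\mathcal B.$$

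Suppose the coefficients of the $\ell_i$ have size at most $\varepsilon$, with $\varepsilon$ small. Let $z\in\mathcal B$ be a zero of either of the systems $(f_i)$ and $(f_i+\ell_i)$. At $z$, the other system has values $O(\varepsilon)$, Taylor coefficients $O(1)$, and a maximal Jacobian minor of size at least $\eta$. These bounds are uniform in $z$.

Hensel's lemma gives a zero of the other system at distance $O(\varepsilon)$ from $z$. For small $\varepsilon$ it has the same valuation as $z$. The fundamental theorem finishes the proof. ∎

**Lemma 5.** Let $A_1,\dots,A_q\subset\mathbb R^n$, with $q\ge2$, be rational affine subspaces of dimension $d$, where $1\le d<n$. Suppose each contains an integer point. For every box $B$ there is a geometrically prime ideal $I$ of dimension $d$ with $\mathcal T(I)\cap B=\bigcup_jA_j\cap B$.

*Proof.* Put $c=n-d$. Each $A_j$ is the tropicalization of a coset of a subtorus. This coset is defined in the torus by binomials $b_{1j},\dots,b_{cj}$ with Jacobian of rank $c$. Take a new variable $x_0$ and distinct $\alpha_1,\dots,\alpha_q\in K^*$, and put
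$$f_0=\prod_j(x_0-\alpha_j),\qquad f_i=\sum_jb_{ij}\prod_{l\ne j}(x_0-\alpha_l)\quad(1\le i\le c).$$
In the torus these equations define the disjoint union of the cosets, the $j$th lying in $x_0=\alpha_j$. Their Jacobian has full rank there.

Apply Lemma 4 on $B_0\times B$, where the interval $B_0$ contains all $\operatorname{ord}\alpha_j$. Let $J$ be the resulting ideal and put $I=J\cap K[x_1,\dots,x_n]$. This ideal is geometrically prime.

Since $f_0+\ell_0$ is monic in $x_0$, the projection $V(J)\to V(I)$ is finite and surjective. So $\dim I=d$. If $\ell_0$ is small enough, then $f_0+\ell_0(\cdot,z)$ has the same Newton polygon as $f_0$ whenever $\operatorname{ord}z\in B$. Every point of $V(J)$ above such a $z$ therefore has valuation in $B_0\times B$. Thus $\mathcal T(I)\cap B$ is the projection of $\mathcal T(J)\cap(B_0\times B)$, as required. ∎

**Two quick lower bounds.** Suppose $T$ is an intersection of $k$ corner loci and $B$ is a box. Then $B\setminus T$ is covered by $k$ families of pairwise disjoint open convex sets. The nerve of this cover has dimension at most $k-1$, so $H_j(B\setminus T)=0$ for $j\ge k$. (For related convexity properties of such complements, see [NS].)

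For $T=\{0\}$ this gives $k\ge n$. So the ideal $(x_1-1,\dots,x_n-1)$ proves **Theorem B(1) for $c=n$**.

Next apply Lemma 5 to $\mathbb R^3\times0$ and $0\times\mathbb R^3$ in $(-1,1)^6$. The complement is homotopy equivalent to $S^2\times S^2$. This gives a prime ideal of codimension three with $\rho\ge5$, which already disproves the bound $c+1$. The sharp bound requires a finer argument.

## 5. Two homological lemmas

From now on, chains and homology have coefficients in $\mathbb F_2$.

**Lemma 6.** Let $X$ be a polyhedron with relative boundary $Y$ and lineality space $L_X$, and let $G$ be a tropical function. Then
$$H_j\big(X,\,Y\cup(X\cap\mathcal T(G))\big)=0\quad\text{unless}\quad j=\dim X-\dim(L_X\cap L(G)).$$
For $j=\dim X$, the group is spanned by the fundamental classes of the compact sets $X\cap\bar P$, where $P$ is a region of $G$ meeting $X\setminus Y$.

*Proof.* The group is the direct sum of the groups $H_j(R,\partial R)$, where $R=X\cap\bar P$ and $P$ runs over the regions meeting $X\setminus Y$. Each $R$ has dimension $\dim X$ and is the product of $L_X\cap L(G)$ with a pointed polyhedron $R'$.

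If $R'$ is bounded, then $(R',\partial R')$ is a ball with its boundary. Otherwise it is homeomorphic to a half-space with its boundary, and its homology vanishes. ∎

We now set up an iterated Mayer–Vietoris map. Let $C$ be a chain complex with a basis, and let $C_1,\dots,C_k$ be subcomplexes spanned by basis elements. For $S\subset[k]=\{1,\dots,k\}$ put
$$C_S=\sum_{i\in S}C_i,\qquad C_\cap=\bigcap_iC_i,\qquad M^p=\bigoplus_{|S|=p}C/C_S.$$
Summing the natural projections gives chain maps $\delta:M^p\to M^{p+1}$. The sequence
$$0\to C_\cap\to M^0\to M^1\to\dots\to M^k\to0$$
is exact. Indeed, a basis element lying outside exactly $q\ge1$ of the $C_i$ contributes the augmented cochain complex of a simplex with $q$ vertices.

Composing the $k$ connecting homomorphisms gives
$$\beta:H_j(C/C_{[k]})\to H_{j-k}(C_\cap).$$
This map is natural for chain maps that respect the $k$ subcomplexes.

**Lemma 7.** Let $z$ be a $1$-chain with $\partial z\in C_\cap$, and let $S_0=\{i:z\in C_i\}$. Suppose that $H_{|S|}(C/C_S)=0$ for every proper subset $S\subsetneq[k]$ not contained in $S_0$. Then $[\partial z]\in\beta\big(H_k(C/C_{[k]})\big)$.

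*Proof.* Put $z_0=z$. For $1\le p\le k-1$ we construct $z_p\in M^p$ of degree $p+1$, with $\partial z_p=\delta z_{p-1}$ and with zero component at every $S\subset S_0$.

By induction, $\delta z_{p-1}$ is a $p$-cycle whose components at $S\subset S_0$ vanish. Its other components are boundaries by hypothesis, so $z_p$ exists.

Finally, $\delta z_{k-1}$ is a $k$-cycle of $M^k$, and by construction $\beta$ sends its class to $[\partial z]$. ∎

## 6. Lower bounds

Let $d\ge1$, $c\ge2$ and $n=d+c$. Use coordinates
$$(s,t,u,y)\in\mathbb R\times\mathbb R\times\mathbb R^d\times\mathbb R^{c-2}.$$
Put $V=\{y=0\}$ and $W=\{s=t=0,\ y=0\}$. For $0\le j\le2d-2$ and $e\in\{0,1\}$, define
$$\lambda_j=u_1+ju_2+\dots+j^{d-1}u_d,\qquad E_{j,e}=\{t=js,\ \lambda_j=es\}\subset V.$$

Any $d$ of the forms $\lambda_j$ are linearly independent. The subspaces $E_{j,e}$ have dimension $d$ and common intersection $\{0\}$. They are pairwise disjoint in $\{s>0\}$. Let $\mathcal E$ be their union, and put $E=E_{0,0}$ and $E^+=E\cap\{s>0\}$.

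We first show that if $n-1$ corner loci cut out $\mathcal E$ near the origin, then some cell carries a $1$-cycle that leaves the origin an odd number of times along $E^+$. We then add subspaces away from the origin that make such a cycle impossible.

### 6.1 The local statement

**Proposition 8.** Let $F_1,\dots,F_k$ be tropical functions on $\mathbb R^n$ with $k\le n-1$. Suppose $T=\bigcap_i\mathcal T(F_i)$ agrees with $\mathcal E$ on $U\cap\{s>0\}$ for some neighbourhood $U$ of $0$. Then $k=n-1$. Moreover, there are a maximal cell $Q$ of $\Sigma(\sum F_i)$ and a set $\gamma$ of edges of $Q$, possibly unbounded, such that:

- **(a)** $Q\cap W=\{0\}$;
- **(b)** all edges of $\gamma$ lie in $T$, and every vertex of $Q$ lies on an even number of them;
- **(c)** an odd number of edges of $\gamma$ contain $0$ and meet $E^+$.

*Proof.* Let $G_i$ be the restriction to $\{s=1\}$ of the function
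$$x\mapsto\lim_{\varepsilon\to0^+}\frac{F_i(\varepsilon x)-F_i(0)}{\varepsilon}.$$
Then $x\in\mathcal T(G_i)$ if and only if $\varepsilon x\in\mathcal T(F_i)$ for all small $\varepsilon>0$. Hence
$$T_0:=\bigcap_i\mathcal T(G_i)=\mathcal E\cap\{s=1\}.$$
Write $G_S=\sum_{i\in S}G_i$. To form cellular chains on a polyhedron in $\{s=1\}$, we cut it into polytopes by $\Sigma(G_{[k]})$ and the unit coordinate grid, and use finite chains.

*Step 1. For each nonzero $v\in W$, at least $d$ indices $i$ satisfy $v\notin L(G_i)$.*

We use a connectedness argument analogous to Khovanskii's irreducibility criterion [Kh]. Suppose the set $J$ of such indices has fewer than $d$ elements. Call $i\in J$ *active* on a subspace $L\subset W$ if $L\not\subset L(G_i)$.

Choose $L\subset W$ minimal with the property that its number $q$ of active indices is less than $\dim L$. Such an $L$ exists because $W$ has this property, and $L\ne0$. If $S$ is a nonempty set of active indices, then $L\cap L(G_S)$ is a proper subspace of $L$ with at most $q-|S|$ active indices. By minimality,
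$$\dim(L\cap L(G_S))\le q-|S|<\dim L-|S|.\tag{1}$$

At most $d-1$ of the $2d-1$ forms $\lambda_j$ vanish at $v$, and at most $d-1$ vanish on $L$. Choose $j$ for which neither happens. Take $x\in E_{j,0}\cap\{s=1\}$ and put $X=x+L$.

For $i\notin J$, the set $\mathcal T(G_i)$ contains
$$(E_{j,0}\cap\{s=1\})+\mathbb Rv=x+W\supset X.$$
For inactive $i\in J$ it also contains $X$. So $T_0\cap X$ is cut out in $X$ by the $q$ active functions.

This set is connected. That is clear if $q=0$. If $q\ge1$, then (1) and Lemma 6 give $H_{|S|}(X,X\cap\mathcal T(G_S))=0$ for every nonempty set $S$ of active indices, including the full set. Lemma 7, applied to an edge path between any two vertices of $T_0\cap X$, then shows that they lie in the same component.

But $T_0\cap X$ is the disjoint union of the hyperplanes $\lambda_j=0$ and $\lambda_j=1$ in $X$. This contradiction proves Step 1.

*Step 2. A nonzero class in top degree.*

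Now let
$$X=\{s=1,\ |t|\le\tfrac12,\ |y_l|\le\tfrac12\text{ for all }l\},$$
with relative boundary $Y$. It has dimension $n-1$ and lineality space $W$. The set $T_0\cap X$ misses $Y$ and has two components, the slices of $E_{0,0}$ and $E_{0,1}$.

Let $C$ be the cellular chain complex of $(X,Y)$, and let $C_i$ be spanned by the cells in $\mathcal T(G_i)$. Then $H_0(C_\cap)=H_0(T_0\cap X)$. Let $\deg:H_0(C_\cap)\to\mathbb F_2$ be the coefficient of the component in $E$.

Let $z$ be the segment from $(1,0,0,0)$ to $(1,0,e_1,0)$. It is parallel to $W$ and joins the two components, so $\deg[\partial z]=1$. Let $S_0$ be as in Lemma 7. Note that $S_0\ne[k]$.

Suppose $0<|S|<n-1$ and $H_{|S|}(C/C_S)\ne0$. By Lemma 6,
$$\dim(W\cap L(G_S))=n-1-|S|\ge1.$$
Applying Step 1 to a nonzero vector of this space gives $n-1-|S|\ge k-|S|\ge d$. Hence $W\subset L(G_S)$, and so $S\subset S_0$.

The hypothesis of Lemma 7 therefore holds, and $\deg\circ\beta$ is nonzero on $H_k(C/C_{[k]})$. If $k<n-1$, this group vanishes by the preceding paragraph. Thus $k=n-1$.

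By Lemma 6, there is a region $P$ of $G_{[k]}$ such that $R=X\cap\bar P$ is compact and $\deg\beta[R]=1$. Let $Q\ni0$ be the maximal cell of $\Sigma(\sum F_i)$ with $\mathbb R_{\ge0}Q\cap\{s=1\}=\bar P$. A nonzero vector of $Q\cap W$ would be a recession direction of $R$. This proves (a).

*Step 3. The cycle.*

Let $C'$ be the chain complex whose basis consists of the nonempty faces of $Q$, bounded or not. The boundary of a face is the sum of its facets. Let $C'_i$ be spanned by the faces in $\mathcal T(F_i)$.

Every facet of $Q$ lies in some $\mathcal T(F_i)$, so $Q$ defines a class in $H_n(C'/C'_{[k]})$. Let $\gamma$ represent $\beta[Q]\in H_1(C'_\cap)$. Then (b) holds.

Define $\varphi:C'\to C$, of degree $-1$, as follows. If a face $\sigma$ contains $0$ and $\mathbb R_{\ge0}\sigma$ meets $X\setminus Y$, send it to the fundamental chain of the polytope $\mathbb R_{\ge0}\sigma\cap X\subset R$. Send all other faces to zero.

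The facets of such a polytope that are not in $Y$ are exactly the polytopes obtained in the same way from facets of $\sigma$. So $\varphi$ is a chain map. It sends $C'_i$ into $C_i$ and $Q$ to $R$. By naturality,
$$\deg[\varphi(\gamma)]=\deg\beta[R]=1,$$
which is (c). ∎

### 6.2 Proof of Theorem B(1) for $c<n$

Call the following $2d-1$ hyperplanes of $V$ *walls*:
$$\{s=1\},\qquad\{u_l=1\},\quad\{u_l=-1\}\quad(2\le l\le d).$$
For $0\le i\le2d-1$, let $P_i\subset V$ be the polytope defined by
$$0\le s\le i+1,\qquad|u_l|\le i+1\quad(2\le l\le d),\qquad4d\,|t|\le is,\qquad4d\,|u_1|\le is.$$
With interiors taken in $V$, we have
$$P_i\setminus W\subset\operatorname{int}P_{i+1},\qquad(P_{2d-1}\setminus W)\cap\mathcal E\subset E^+.\tag{2}$$
The second inclusion holds because $s>0$ and $|t|,|u_1|<s/2$ on $P_{2d-1}\setminus W$.

Call the following $d$-dimensional affine subspaces *sheets*:

- all the $E_{j,e}$;
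- all $d$-dimensional intersections $\Psi\cap\Pi$, where $\Psi$ is a wall and $\Pi$ is either $\{t=0\}$ or a facet hyperplane of one of $P_1,\dots,P_{2d-1}$.

Let $B$ be a box containing $P_{2d-1}$.

**Claim.** If $T=\bigcap_{i=1}^k\mathcal T(F_i)$ agrees in $B$ with the union of the sheets, then $k\ge n$.

The claim implies the theorem. Dilate the configuration by an integer so that every sheet contains an integer point, which does not affect the claim, and apply Lemma 5.

To prove the claim, suppose $k\le n-1$, and take $Q$ and $\gamma$ from Proposition 8. Since $T\cap B$ has dimension $d$, property (Inv) gives:

**(†)** If a segment in $Q$ has an interior point in $B$ that lies on a sheet, then the whole segment lies in that sheet.

In particular $0$ is a vertex of $Q$, because the sheets $E_{j,e}$ have common intersection $\{0\}$.

Consider the convex sets
$$D_0=Q\cap B\cap E^+,\qquad D_\Psi=Q\cap B\cap\Psi\quad(\Psi\text{ a wall}).$$
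By (a), none of them meets $W$. They have two further properties.

*First, $D_0\subset P_0$.* Suppose $x\in D_0\setminus P_0$. The segment $[0,x]$ crosses some wall $\Psi$ at an interior point, and this point lies on the sheet $\Psi\cap\{t=0\}$. That sheet does not contain $0$, contradicting (†).

*Second, if $D_\Psi$ meets $P_i$ with $i<2d-1$, then $D_\Psi\subset P_{i+1}$.* Take $x\in D_\Psi\cap P_i$. By (2), $x\in\operatorname{int}P_{i+1}$. Suppose $x'\in D_\Psi\setminus P_{i+1}$. The segment $[x,x']$ crosses a facet hyperplane $\Pi$ of $P_{i+1}$ at an interior point. The sheet $\Psi\cap\Pi$ contains that point but not $x$, contradicting (†).

Let $D$ be the union of $D_0$ and all the sets $D_\Psi$ that can be reached from $D_0$ through a chain of these sets in which consecutive members intersect. A shortest chain uses each of the $2d-1$ walls at most once. The two properties therefore give
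$$D\subset P_{2d-1}\setminus W.$$

We check that $D\cap T$ is open and closed in $Z=(T\cap Q)\setminus\{0\}$. The set $Z\cap B$ is covered by finitely many relatively closed subsets, namely its intersections with:

- $D_0$, which is relatively closed by (a);
- the sets $D_\Psi$;
- $E\cap\{s\le0\}$ and the $E_{j,e}$ other than $E$.

By (2) and the definition of $D$, each of these subsets is contained in $D$ or disjoint from $D$. So $D\cap T$ is open and closed in $Z\cap B$. Since it lies in a compact subset of the open box $B$, it is also open and closed in $Z$.

Consequently each edge of $\gamma$, with the vertex $0$ removed, lies in $D$ or misses $D$. The edges of the first kind are bounded, so they form a finite graph. By (b), every vertex of this graph other than $0$ has even degree. Near $0$ we have $D=D_0$, so by (c) the vertex $0$ has odd degree. A finite graph cannot have exactly one vertex of odd degree. This proves the claim and Theorem B(1). ∎

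### 6.3 Proof of Theorem B(2)

Name the variables $x_s,x_t,x_{u_l},x_{y_l}$, and let $m_j$ be the monomial with weight $\lambda_j$. Consider the $c$ polynomials
$$\prod_j(x_t-x_s^j),\qquad\sum_j(m_j-1)(m_j-x_s)\prod_{i\ne j}(x_t-x_s^i),\qquad x_{y_l}-1\quad(1\le l\le c-2),$$
where $i$ and $j$ range over $0,\dots,2d-2$.

When $\operatorname{ord}x_s>0$, the powers $x_s^j$ are distinct. The zeros in this range are therefore given by
$$x_t=x_s^j,\qquad m_j\in\{1,x_s\},\qquad x_{y_l}=1$$
for some $j$. At these zeros, the Jacobian with respect to $x_t$, $x_{u_1}$ and the $x_{y_l}$ is triangular with nonzero diagonal.

Apply Lemma 4 with $B=(0,1)\times(-1,1)^{n-1}$. We obtain a geometrically prime ideal $I$ of codimension $c$, with $c$ generators, such that $\mathcal T(I)\cap B=\mathcal E\cap B$. Proposition 8 gives $\rho(I)\ge n-1$. ∎

### 6.4 Proof of Theorem B(3)

Apply Theorem B(1) in $n-1$ variables over $\mathbb C(x_0)$ with the $x_0$-adic valuation. This gives a prime ideal $I'$ of codimension $c$. The ideal $I'\cap\mathbb C[x_0,\dots,x_{n-1}]$ is prime of codimension $c$, and so is its extension $I$ to the Puiseux series.

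The set $\mathcal T(I)$ is a fan, and its slice at $w_0=1$ is $\mathcal T(I')$ [BJSST, §1]. Suppose $k$ corner loci cut out this fan. The construction of the $G_i$ at the start of the proof of Proposition 8 gives $k$ corner loci cutting out the slice. Hence $k\ge n-1$. Theorem A(3) gives equality. ∎

## References

- **[BG]** R. Bieri, J. R. J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. 347 (1984), 168–195.
- **[BJSST]** T. Bogart, A. Jensen, D. Speyer, B. Sturmfels, R. Thomas, *Computing tropical varieties*, J. Symbolic Comput. 42 (2007), 54–73.
- **[Br]** T. Brysiewicz, *Newton polytopes and numerical algebraic geometry*, arXiv:2004.12177.
- **[CLS]** D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
- **[EE]** D. Eisenbud, E. G. Evans, *Every algebraic set in $n$-space is the intersection of $n$ hypersurfaces*, Invent. Math. 19 (1973), 107–112.
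- **[EKL]** M. Einsiedler, M. Kapranov, D. Lind, *Non-Archimedean amoebas and tropical varieties*, J. Reine Angew. Math. 601 (2006), 139–157.
- **[Gu]** W. Gubler, *A guide to tropicalizations*, Contemp. Math. 589 (2013), 125–189.
- **[HT]** K. Hept, T. Theobald, *Tropical bases by regular projections*, Proc. Amer. Math. Soc. 137 (2009), 2233–2241; arXiv:0708.1727.
- **[Jo]** J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.
- **[JS]** M. Joswig, B. Schröter, *The degree of a tropical basis*, Proc. Amer. Math. Soc. 146 (2018), 961–970.
- **[Kh]** A. Khovanskii, *Newton polytopes and irreducible components of complete intersections*, Izv. Math. 80 (2016).
- **[MS]** D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, AMS, 2015.
- **[NS]** M. Nisse, F. Sottile, *Higher convexity for complements of tropical varieties*, arXiv:1411.7363.
- **[SI]** E. Shustin, Z. Izhakian, *A tropical Nullstellensatz*, arXiv:math/0508413.
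- **[SV]** T. Schmitt, W. Vogel, *Note on set-theoretic intersections of subvarieties of projective space*, Math. Ann. 245 (1979), 247–253.
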